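\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pow}{\mathsf{Pow}}

\title{\bf Power gains from non-concurrent controls in platform trials with error control under arbitrary time drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platform trials accumulate control participants who were enrolled before a given arm opened. It is widely held that these non-concurrent controls cannot increase power unless one makes assumptions about time drift or accepts an inflated type I error. That view rests on results for a single comparison. We show that it fails for a platform as a whole, and we determine how much can be gained. Our procedures control the familywise error rate in finite samples under every drift. In a nonparametric model with equal allocation, one of them halves the required sample size when the drift happens to be mild and the number of arms $K$ grows. In the normal model, with variances $v_1$ and $v_0$ for the treated and concurrent control means, the smallest detectable effect under mild drift is $\sqrt{2v_*\log K}$, where
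\[
v_*=\max\{v_1,\ v_1/2+v_0/4\}.
\]
No valid procedure does better, and every analysis restricted to concurrent controls has $v_0+v_1$ in place of $v_*$. A control group half the size of an experimental arm therefore does as well, to first order, as knowing the control response. When the drift is drawn from an unknown distribution, the same procedure is asymptotically most powerful at every effect size, apart from the power available by guessing. In an example with twenty arms, borrowing raises power from 80\% to at least 91\%.
\end{abstract}

\section{Introduction}

A platform trial tests a succession of treatments against one control arm, and treatments join and leave while the trial runs (Woodcock and LaVange, 2017). By the time a late arm opens, the platform may hold many times more control participants than will be randomized alongside that arm. These \emph{non-concurrent controls} were treated under the same protocol. However, the control response may have changed since they entered, and such time drift can be mistaken for a treatment effect.

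This leaves the field with three questions. \emph{Can non-concurrent controls increase power when error control must hold under every drift? If so, by how much? Which analysis, and which design, make the best use of them?}

The accepted answer to the first question is no. Santacatterina et al.\ (2024) study the concurrent average treatment effect. They show that when treatment availability is determined by entry time, its efficient influence function is the same whether or not controls are pooled, and they advise against relying on non-concurrent controls. Kopp-Schneider et al.\ (2020) show that external information cannot increase power under strict type I error control when a uniformly most powerful test exists. Accordingly, methods that gain from borrowing restrict the time trend, or accept some bias or error inflation (Lee and Wason, 2020; Bofill Roig et al., 2022; Saville et al., 2022; Qian et al., 2026).

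Both negative results concern one comparison at a time. A platform has a resource that a single trial lacks. Every concurrent control group can be compared with the forecast made from earlier controls, and this comparison is a placebo test of borrowing. These tests cannot certify that borrowing is safe for a particular arm. They can bound the \emph{number} of arms for which it is unsafe, and that is enough to control errors across the platform.

In this paper we turn this observation into a sharp theory for the familywise error rate (FWER).
\begin{enumerate}
\item We give a simple rule that controls the FWER by randomization alone, with overlapping arms and any drift. Under mild drift it needs asymptotically half as many participants as the Bonferroni-adjusted doubly robust analysis (Theorem~\ref{thm:bar}).
\item In the normal model, we find the exact detection boundary over all valid procedures, and a procedure that attains it (Theorems~\ref{thm:valid} and~\ref{thm:boundary}). The boundary changes form at an allocation ratio of 2:1, and this ratio is the optimal design (Corollary~\ref{cor:design}).
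\item The same procedure is asymptotically most powerful for every drift distribution in a large nonparametric class, even against competitors that know the distribution and the effect size (Theorem~\ref{thm:ump}).
\end{enumerate}

The gain is a reduction in the cost of multiplicity. It does not contradict the results above, and it does not improve the estimate of any single effect. Error control is exact for every number of arms, whereas the optimality statements are limits as that number grows. Section~\ref{sec:twenty} shows that a substantial gain is already available with twenty arms. Proofs are in the supplementary material.

\section{Notation and setup}

The platform has experimental arms $k=1,\dots,K$ and a control arm $0$. Larger outcomes are better, and $H_k$ is the hypothesis that arm $k$ has no benefit. We write $L=\log K$, $\phi_v$ for the $N(0,v)$ density, $\phi=\phi_1$, $\Phi$ for the standard normal distribution function, and $z_p=\Phi^{-1}(1-p)$. The level $\alpha\in(0,1)$ is fixed.

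\begin{definition}[Validity]
A procedure is \emph{valid} if the probability that it rejects at least one true $H_k$ is at most $\alpha$, for every drift and every configuration of treatment effects.
\end{definition}

\subsection{A nonparametric model}

Participant $i$ has entry time $E_i$, baseline covariates $W_i$, assigned arm $A_i$, potential outcomes $Y_i(a)\in[0,1]$, and observed outcome $Y_i=Y_i(A_i)$. We condition on the entry times. Arm $k$ is open for a block $I_k$ of consecutive participants determined by those times. This is the case of deterministic availability, in which Santacatterina et al.\ (2024) find no gain. Arms are numbered in order of opening, and at most $M$ are open at once. We write $j\prec k$ if $I_j$ ends before $I_k$ begins.

\begin{assumption}[Equal randomization]\label{a:rand}
Given all covariates and potential outcomes, the $A_i$ are independent with known probabilities $\pi_{a,i}=\P(A_i=a)$, and $\pi_{k,i}=\pi_{0,i}>0$ for $i\in I_k$.
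\end{assumption}

\noindent
Assumption~\ref{a:rand} is a property of the design. It places no restriction on how covariates or outcomes change over time. In this model $H_k$ states that $Y_i(k)\le Y_i(0)$ for all $i\in I_k$. By coupling, this also covers independent participants for whom $Y_i(k)$ is stochastically no larger than $Y_i(0)$ given $(E_i,W_i)$. For a binary endpoint, that means the conditional treatment effect is nowhere positive.

\subsection{The normal model}

For optimality we use the usual large-sample idealization. Stage $k$ consists of arm $k$ and its concurrent controls, with mean outcomes $\bar T_k$ and $\bar U_k$. Stages with several arms are treated in Section~\ref{sec:design}.

\begin{assumption}[Normal stage means]\label{a:normal}
Given the earlier stages, $\bar T_k\sim N(\nu_k+\theta_k,v_1)$ and $\bar U_k\sim N(\nu_k,v_0)$ are independent, with known variances. The numbers $\nu_k$ and $\theta_k$ are arbitrary and may depend on the data from earlier stages.
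\end{assumption}

\noindent
Here $\nu=(\nu_1,\dots,\nu_K)$ is the drift, $\theta_k$ is the concurrent average treatment effect, and $H_k$ states that $\theta_k\le0$. We scale outcomes so that $v_0=1$, and keep the symbol $v_0$ in the main formulas.

\section{Borrowing with exact error control in the nonparametric model}\label{sec:bar}

Let $\hat m_k(w,e)\in[0,1]$ be any prediction of the control outcome, fitted to controls enrolled before $I_k$. Let $n_k=\sum_{i\in I_k}\pi_{0,i}$, and let $P_k$ be the number of participants in $I_k$ assigned to arm $0$ or arm $k$. With $R_i=Y_i-\hat m_k(W_i,E_i)$, put
\[
T_k=\frac1{\sqrt{n_k}}\sum_{i\in I_k}\one\{A_i=k\}R_i,\qquad
U_k=\frac1{\sqrt{n_k}}\sum_{i\in I_k}\one\{A_i=0\}R_i .
\]
The statistic $T_k$ compares arm $k$ with the non-concurrent controls, and $U_k$ is its placebo version. The \emph{rising-bar procedure} raises a bar by one unit each time a placebo statistic clears it:
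\[
r_k=1+\#\{j\prec k:\ U_j>r_j\},\qquad
\lambda_k=\frac1{\sqrt{n_k}}\left[\frac12+\sqrt{\frac{P_k}2\log\frac{2Mr_k(r_k+1)}{\alpha}}\,\right].
\]
It rejects $H_k$ when
\begin{equation}\label{eq:bar}
T_k>r_k+\lambda_k\quad\text{and}\quad T_k-U_k>2\lambda_k .
\end{equation}
Each decision is made when the arm closes, and $K$ need not be known.

To describe its power, suppose that participants are independent, and let
\[
\theta_k=n_k^{-1}\sum_{i\in I_k}\pi_{0,i}\,\E\{Y_i(k)-Y_i(0)\}.
\]
This is the concurrent average treatment effect when $\pi_{0,i}$ is constant on $I_k$. Fix $\sigma>0$ and a sequence $\rho=o(\sqrt L)$. Call arm $j$ \emph{regular} if, conditionally on the data before $I_j$, the mean of $U_j$ lies in $[-\rho,\rho]$ and its variance is at most $\sigma^2$. The first condition says that the average forecast bias is $o(\sqrt{L/n_j})$. The second holds if the mean squared prediction error is at most $\sigma^2$.

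\begin{theorem}[Exact validity and a halved sample size]\label{thm:bar}
Assume \ref{a:rand}.
\begin{enumerate}
\item[(a)] The rising-bar procedure is valid for every $K$, all sample sizes and all prediction methods.
\item[(b)] Let participants be independent, $M$ and $\eta>0$ be fixed, $K\to\infty$, and $\min_jn_j/L\to\infty$. Suppose that, with probability tending to one, arm $k$ is regular and only $o(\sqrt L)$ arms are not. If $\theta_k\ge(1+\eta)\sqrt{2\sigma^2L/n_k}$, then $H_k$ is rejected with probability tending to one.
\end{enumerate}
\end{theorem}

\noindent
With a constant effect, constant allocation probabilities and residual variance $\sigma^2$ in both arms, the efficient doubly robust estimator has variance $2\sigma^2/n_k$. Its Bonferroni threshold is asymptotically $\sqrt{4\sigma^2L/n_k}$, so it needs twice as many participants. The threshold in (b) is the one we would have if the control regression were known. Regularity is used only for power. If it fails, part (a) still holds.

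Many platforms make no multiplicity adjustment, and so accept up to $\alpha k$ expected false positives among $k$ arms. The same idea applies to that weaker guarantee. Fix $\alpha'<\alpha$ and a threshold $q$, and define charges $a_k$ recursively. If $M+\sum_{j\prec k}a_j\le\alpha k$, arm $k$ \emph{borrows}: we reject when $T_k>q$, and set $a_k=\one\{U_k>q\}$. Otherwise we use a concurrent-only test with level $\alpha'$ given the past, and set $a_k=\alpha'$.

\begin{proposition}[Platforms without multiplicity adjustment]\label{prop:unadj}
Under \ref{a:rand}, the expected number of false rejections among the first $k$ arms is at most $\alpha k$, for every $k$ and every drift. If $M$ is fixed and $k^{-1}\sum_{j\le k}\{\P(U_j>q\mid\text{data before }I_j)-\alpha'\}_+\to0$ in probability, then arm $k$ borrows with probability tending to one.
\end{proposition}

\noindent
With accurate forecasts and $q=\sigma z_{\alpha'}$, a borrowing arm is tested as though the control response were known. Unlike our other results, Proposition~\ref{prop:unadj} does not bound the type I error of each arm by $\alpha$.

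\section{Relation to existing approaches}

Regression with period effects gains precision from overlapping arms, provided the time trend is common to all arms (Lee and Wason, 2020; Bofill Roig et al., 2022, 2026). Smoothing methods rely on a prior or a smoothness class for the trend (Saville et al., 2022; Qian et al., 2026). Kimura and Tamano (2026) control errors over a prespecified set of discrepancies. In simulations of multi-arm studies, Menssen et al.\ (2026) find that Bayesian borrowing inflates the FWER under drift. Online FWER methods for platforms address how to divide the level among arms (Robertson et al., 2023; Yao et al., 2026). Sauer et al.\ (2026) observe that basket trials have no uniformly most powerful test, so the argument of Kopp-Schneider et al.\ (2020) does not transfer directly to them.

We draw on several ideas from large-scale testing. Statistics that are independent of the test statistic under the null can be used to filter or weight hypotheses (Bourgon et al., 2010; Guo and Romano, 2017; Cai et al., 2019). Our placebo statistics act like knockoffs (Barber and Cand\`es, 2015; Janson and Su, 2016). Bounding errors in aggregate is the principle behind compound $p$-values (Ignatiadis and Sen, 2023; Barber and Samworth, 2025; Lee et al., 2026). Maximizing over a confidence set for a nuisance parameter is due to Berger and Boos (1994), and Ignatiadis et al.\ (2024) apply this idea to the empirical distribution of many nuisance parameters. One of our lower bounds uses the undetectable sparse mixtures of Ingster (1997) and Donoho and Jin (2004).

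To our knowledge, the gain from non-concurrent controls under unrestricted drift, the constant $v_*$, the resulting design rule and the optimality in Theorem~\ref{thm:ump} are new.

\section{A profile procedure for the normal model}

Let $m_k$ be any forecast of $\nu_k$ computed from earlier control means. From now on we write
\[
T_k=\bar T_k-m_k,\qquad U_k=\bar U_k-m_k,\qquad b_k=\nu_k-m_k .
\]
The nuisance parameter that matters is the counting measure $\Lambda_k=\sum_{j\le k}\delta_{b_j}$ of the forecast biases. For a measure $\Lambda$ on $\mathbb R$, let $f_\Lambda(y)=\int\phi(y-b)\,d\Lambda(b)$, and write $f_\Lambda(\Delta)$ for its integral over an interval $\Delta$.

\paragraph{A confidence set for the biases.}
Let $\mathcal I$ be the family of intervals $(a,a']$ with endpoints in $\{j/K:j\in\mathbb Z,\ |j|\le3KL\}\cup\{\pm\infty\}$. Put $\ell=\log(6K^2|\mathcal I|/\alpha)$, so that $\ell=O(L)$, and $N_k(\Delta)=\#\{j\le k:U_j\in\Delta\}$. Define $\mathcal C_k$ as the set of nonnegative measures $\Lambda$ of total mass $k$ such that
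\begin{equation}\label{eq:cs}
\big|\sqrt{N_k(\Delta)}-\sqrt{f_\Lambda(\Delta)}\big|\le3\sqrt\ell\qquad\text{for all }\Delta\in\mathcal I .
\end{equation}

\paragraph{The intensity of null arms.}
Let
\[
\kappa_b(x,y)=\phi_{v_1}\big((x-b)_+\big)\,\phi(y-b),\qquad J_\Lambda(x,y)=\int\kappa_b(x,y)\,d\Lambda(b).
\]
Under $H_k$, the conditional density of $(T_k,U_k)$ is at most $\kappa_{b_k}$. Thus $J_\Lambda(x,y)$ bounds the intensity with which ineffective arms produce data near $(x,y)$.

\paragraph{The decision.}
Let $B=[-3L,3L]^2$ and $\varepsilon=\alpha/(108L^2)$. The \emph{profile procedure} $\psi^*$ rejects $H_k$ if either
\begin{enumerate}
\item[(i)] $T_k-U_k>z_{\alpha/(3K)}\sqrt{v_0+v_1}$, or
\item[(ii)] $(T_k,U_k)\in B$ and $J_\Lambda(T_k,U_k)\le\varepsilon$ for every $\Lambda\in\mathcal C_k$.
\end{enumerate}
Rule (i) is a concurrent-only Bonferroni test. Rule (ii) rejects when no drift compatible with the controls could plausibly have produced the result in any arm so far. Checking it is a linear program in $\Lambda$. Neither rule uses later stages or other experimental arms.

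\begin{theorem}[Exact validity]\label{thm:valid}
Under \ref{a:normal}, $\psi^*$ is valid for every $K\ge2$ and every choice of forecasts.
\end{theorem}

\section{Efficiency considerations}

We now let $K\to\infty$ with $v_1/v_0$ fixed. Competing procedures may be randomized and may use all the data, including later stages. They need only be valid for nonrandom $\nu$ and nonrandom effects.

\begin{definition}[Guaranteed power]
For a procedure $\psi$, a nonrandom drift $\nu$ and an effect $\theta\ge0$, let
\[
\Pow(\psi;\nu,\theta)=\frac1K\sum_{k=1}^K\inf\P(\psi\text{ rejects }H_k),
\]
where the $k$th infimum is over the effects of the other arms, with $\theta_k=\theta$.
\end{definition}

\noindent
If the decision on an arm does not use other experimental arms, as with $\psi^*$, this is ordinary average power. We call $\psi$ \emph{concurrent-only} if its decision on $H_k$ depends on each stage $j\ne k$ only through $\bar T_j-\bar U_j$. This class includes the Bonferroni, Holm and online $\alpha$-spending procedures applied to concurrent comparisons.

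\subsection{The detection boundary}

\begin{assumption}[Mild drift]\label{a:mild}
There are $\rho=o(\sqrt L)$ and $K_0=K^{o(1)}$ such that, with probability tending to one, $|b_k|\le\rho$ for all but $K_0$ stages.
\end{assumption}

\noindent
Assumption~\ref{a:mild} allows trends of large total size and occasional shocks of any size. Suppose that $|\nu_k-\nu_{k-1}|\le\omega=o(\sqrt L)$ apart from $K^{o(1)}$ jumps. Let $m_k$ average the last $w$ control means, where $w\to\infty$, $w\le L$ and $w\omega=o(\sqrt L)$. By a union bound, with probability tending to one, $|b_k|\le w\omega+2\sqrt{L/w}$ at every stage that is not within $w$ stages of the start or of a jump. Hence \ref{a:mild} holds.

\begin{theorem}[The value of non-concurrent controls]\label{thm:boundary}
Assume \ref{a:normal}, fix $\eta\in(0,1)$, and let
\[
v_*=\max\{v_1,\ v_1/2+v_0/4\}.
\]
The drift $\nu$, the effect $\theta$ and the procedure $\psi$ below may depend on $K$.
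\begin{enumerate}
\item[(a)] If \ref{a:mild} holds and $\theta\ge(1+\eta)\sqrt{2v_*L}$, then $\Pow(\psi^*;\nu,\theta)\to1$.
\item[(b)] If $\theta\le(1-\eta)\sqrt{2v_*L}$, then $\Pow(\psi;\nu,\theta)\le\alpha+o(1)$ for every $\nu$ and every valid $\psi$.
\item[(c)] If $\theta\le(1-\eta)\sqrt{2(v_0+v_1)L}$, then $\Pow(\psi;\nu,\theta)\le\alpha+o(1)$ for every $\nu$ and every valid concurrent-only $\psi$.
\end{enumerate}
\end{theorem}

\noindent
Because of rule (i), $\psi^*$ attains the concurrent-only boundary in (c) under every drift. It therefore loses nothing to first order when \ref{a:mild} fails.

The two terms in $v_*$ have different origins. The term $v_1$ would remain even if the drift were known. The other term comes from rare shocks. For $0<u\le1/2$, about $K^{1/2-u^2}$ stages can have bias $u\sqrt{2L}$ without leaving a detectable trace in the controls. Some of these stages will show an ordinary control mean and a high treated mean, just as an effective arm does. They limit power exactly when $v_0>2v_1$.

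\subsection{Optimal allocation}\label{sec:design}

Suppose that each stage has a fixed number $M$ of experimental arms, each with $n_1$ participants, and $n_0$ shared controls. Let $v_a=\sigma^2/n_a$, and let $n^*=2\sigma^2L/\theta^2$. To first order, $n^*$ is the arm size needed to detect $\theta$ if the control response were known.

\begin{corollary}[Half an arm of controls]\label{cor:design}
Assume \ref{a:normal} and \ref{a:mild}. Among fixed allocation ratios, the smallest stage size at which a valid procedure has guaranteed power tending to one is, to first order,
\[
(M+\tfrac12)\,n^*,\qquad\text{attained at }n_1=n^*,\ n_0=n^*/2 .
\]
The concurrent-only Bonferroni analysis needs $(\sqrt M+1)^2n^*$.
\end{corollary}

\noindent
Protection against all drifts thus costs half an arm per stage. The optimal control group is smaller than an experimental arm, in contrast to the classical rule $n_0=\sqrt M\,n_1$ (Dunnett, 1955). The ratio of the two stage sizes is $3/8$ for $M=1$ and $1/2$ for $M=4$.

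\subsection{Optimality under rough drift}

When the drift is too irregular for \ref{a:mild}, the attainable gain depends on its distribution. The next theorem shows that $\psi^*$ attains that gain without being told the distribution.

\begin{theorem}[An asymptotically most powerful procedure]\label{thm:ump}
Assume \ref{a:normal} and take $m_k=0$. Let $\nu_1,\dots,\nu_K$ be independent draws from a distribution $G$ on $[-L,L]$, and write $\Pi(\psi)=\E\{\Pow(\psi;\nu,\theta)\}$. Then
\begin{equation}\label{eq:ump}
\Pi(\psi)\le\alpha+(1-\alpha)\,\Pi(\psi^*)+o(1),
\end{equation}
uniformly over all such $G$, all $\theta\ge0$ and all valid procedures $\psi$.
\end{theorem}

\noindent
The competitor $\psi$ may be designed for the true $G$ and $\theta$. No smoothness or shape condition is placed on $G$, and its range is much wider than the effects in Theorem~\ref{thm:boundary}. The term $\alpha$ cannot be removed, since ignoring the data and rejecting everything with probability $\alpha$ is valid.

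The proof shows that when $\psi^*$ fails to reject, there is a drift under which ineffective arms often produce similar data. All such drifts can be mixed into one that is statistically indistinguishable from $G$. Every valid procedure must protect against that mixture.

\section{A platform with twenty arms}\label{sec:twenty}

The constants in \eqref{eq:bar} and \eqref{eq:cs} are conservative for small $K$. The following rule for an end-of-platform analysis uses the same placebo principle without slack. Take $v_0=v_1=1$, and set
\[
p_k=1-\Phi\Big(\frac{\bar T_k-\bar U_k}{\sqrt2}\Big),\qquad
w_k=\Phi\Big(\sqrt2\,\Big\{\frac{\bar T_k+\bar U_k}2-\max_{j\ne k}\bar U_j\Big\}\Big).
\]

\begin{proposition}\label{prop:twenty}
Under \ref{a:normal} with nonrandom drift and effects, rejecting $H_k$ when $p_k\le\alpha w_k$ is valid for every $K\ge2$. Let $K=20$ and $\alpha=0.025$, let $\nu$ be constant, and let $\theta_k$ be the effect at which the Bonferroni test has power $0.80$. Then this rule has power at least $0.91$.
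\end{proposition}

\noindent
The Bonferroni test would need over 25\% more participants to reach that power. The figure $0.91$ is an analytic lower bound.

\section{Practical considerations}

\paragraph{When should non-concurrent controls be used?}
They help when the error criterion applies to the platform as a whole and the control response can be forecast from one stage to the next. For one comparison at its own level $\alpha$, the advice to use concurrent controls stands.

\paragraph{Which forecast should be used?}
Any forecast based on earlier controls preserves validity, including a covariate regression or a Bayesian smoother. Prognostic adjustment and borrowing are complementary. Adjustment lowers $\sigma^2$, and borrowing lowers the factor that multiplies it.

\paragraph{What if the drift is severe?}
Only power is affected. The profile procedure already contains a Bonferroni fallback. The other two FWER rules can be given one by splitting $\alpha$.

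\paragraph{Can the control group be reduced?}
Corollary~\ref{cor:design} is a limit for long platforms with mild drift. For a particular trial, power should be computed at the planned $K$ over a range of drifts. A smaller control group also widens the confidence interval for each concurrent effect.

\section{Conclusion}

Non-concurrent controls can increase power at no cost to familywise error control, whatever the drift. Under mild drift they reduce the effective variance from $v_0+v_1$ to $\max\{v_1,v_1/2+v_0/4\}$, and no further reduction is possible. Under drift with an unknown distribution, a single procedure is asymptotically best.

Our optimality results assume normal means, known variances and non-overlapping stages, and their error terms vanish slowly in $K$. The nonparametric guarantee covers overlapping arms, but it concerns the null of no benefit for any participant type, which is stronger than the null of no average benefit. Optimal procedures for small $K$ remain to be found.

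\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.

Barber, R. F. and Samworth, R. J. (2025). False discovery rate control with compound $p$-values. arXiv:2507.21465.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89, 1012--1016.

Bofill Roig, M. et al.\ (2022). On model-based time trend adjustments in platform trials with non-concurrent controls. \emph{BMC Med. Res. Methodol.} 22, 228.

Bofill Roig, M., Glimm, E., Van Lancker, K. and Posch, M. (2026). Estimands and estimation in trials with time trends. arXiv:2609.39742.

Bourgon, R., Gentleman, R. and Huber, W. (2010). Independent filtering increases detection power for high-throughput experiments. \emph{Proc. Natl. Acad. Sci.} 107, 9546--9551.

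Cai, T. T., Sun, W. and Wang, W. (2019). Covariate-assisted ranking and screening for large-scale two-sample inference. \emph{J. R. Stat. Soc. B} 81, 187--234.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.

Dunnett, C. W. (1955). A multiple comparison procedure for comparing several treatments with a control. \emph{J. Amer. Statist. Assoc.} 50, 1096--1121.

Guo, W. and Romano, J. P. (2017). Analysis of error control in large scale two-stage multiple hypothesis testing. arXiv:1703.06336.

Ignatiadis, N. and Sen, B. (2023). Empirical partially Bayes multiple testing and compound $\chi^2$ decisions. arXiv:2303.02887.

Ignatiadis, N., Wang, R. and Ramdas, A. (2024). Asymptotic and compound e-values: multiple testing and empirical Bayes. arXiv:2409.19812.

Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.

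Janson, L. and Su, W. (2016). Familywise error rate control via knockoffs. \emph{Electron. J. Stat.} 10, 960--975.

Kimura, Y. and Tamano, S. (2026). Error-controlled borrowing from external data using Wasserstein ambiguity sets. arXiv:2602.20503.

Kopp-Schneider, A., Calderazzo, S. and Wiesenfarth, M. (2020). Power gains by using external information in clinical trials are typically not possible when requiring strict type I error control. \emph{Biom. J.} 62, 361--374.

Lee, J., Barber, R. F., Samworth, R. J. and Ren, Z. (2026). Compound $p$-values for competition-based testing. arXiv:2610.20411.

Lee, K. M. and Wason, J. (2020). Including non-concurrent control patients in the analysis of platform trials: is it worth it? \emph{BMC Med. Res. Methodol.} 20, 165.

Menssen, M. et al.\ (2026). Including historical control data in simultaneous inference for pre-clinical multi-arm studies. arXiv:2603.11730.

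Qian, Y., Du, Y., Zhang, J., Yi, Y., Heagerty, P. J. and Ye, T. (2026). Robust and data-adaptive integration of nonconcurrent data in platform trials via Gaussian processes. arXiv:2605.14222.

Robertson, D. S., Wason, J. M. S., K\"onig, F., Posch, M. and Jaki, T. (2023). Online error rate control for platform trials. \emph{Stat. Med.} 42, 2475--2495.

Santacatterina, M., Macchiavelli Gir\'on, F., Zhang, X. and D\'iaz, I. (2024). Identification and estimation of causal effects using non-concurrent controls in platform trials. arXiv:2404.19118.

Sauer, L. D., Ritz, A. and Kieser, M. (2026). How to optimize dynamic borrowing in basket trials. arXiv:2608.00671.

Saville, B. R. et al.\ (2022). The Bayesian time machine: accounting for temporal drift in multi-arm platform trials. \emph{Clin. Trials} 19, 490--501.

Woodcock, J. and LaVange, L. M. (2017). Master protocols to study multiple therapies, multiple diseases, or both. \emph{N. Engl. J. Med.} 377, 62--70.

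Yao, J., Robertson, D. S. and Jaki, T. (2026). Online control of the family-wise error rate (FWER) for multi-stage platform trials. arXiv:2611.06530.

\endgroup

\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

In the normal model we write $v=v_1$ and $s=\sqrt{2L}$, and recall that $v_0=1$. Note that $\phi(as)=K^{-a^2}/\sqrt{2\pi}$. Positive constants $c$ and $C$ may change from line to line and do not depend on $K$.

\subsection*{Proof of Theorem \ref{thm:bar}}

\paragraph{Part (a).}
Let $S=\sum_{i=1}^P\epsilon_iR_i/2$, where $P\ge1$, the $\epsilon_i$ are independent fair signs and the $|R_i|\le1$ are fixed. We claim that for $x\in\mathbb R$ and $t>0$,
\begin{equation}\label{eq:levy}
\P(S>x_++\tfrac12+t)\le2e^{-2t^2/P}\,\P(S>x).
\end{equation}
If $x<0$, then $\P(S>x)\ge1/2$, and \eqref{eq:levy} follows from Hoeffding's inequality. If $x\ge0$, stop at the first partial sum that exceeds $x$. By L\'evy's inequality, such a sum exists with probability at most $2\P(S>x)$. Its value is at most $x+1/2$. By Hoeffding's inequality, the remaining terms sum to more than $t$ with conditional probability at most $e^{-2t^2/P}$. This proves \eqref{eq:levy}.

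Condition on all covariates and potential outcomes, and let $H_k$ be true. Raising the outcomes in arm $k$ increases $T_k$ and changes nothing else in \eqref{eq:bar}. We may therefore assume that $Y_i(k)=Y_i(0)$ on $I_k$.

Let $\mathcal S_k$ reveal which participants in $I_k$ belong to arm $0$ or $k$, together with the assignments of all other participants. Then $r_k$, $\lambda_k$, $P_k$ and the residuals of these $P_k$ participants are $\mathcal S_k$-measurable. If $P_k=0$ there is no rejection. Otherwise, by \ref{a:rand},
\[
\sqrt{n_k}\,T_k=a+S,\qquad\sqrt{n_k}\,U_k=a-S,
\]
where $a$ is half the sum of those residuals and, given $\mathcal S_k$, the variable $S$ has the form above. Put $x=\sqrt{n_k}\,r_k-a$. Rejection means that $S>x_++\sqrt{n_k}\,\lambda_k$. By \eqref{eq:levy} and the symmetry of $S$,
\[
\P(\text{reject }H_k\mid\mathcal S_k)\le\frac{\alpha}{Mr_k(r_k+1)}\,\P(U_k>r_k\mid\mathcal S_k).
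\]
The expected number of false rejections is therefore at most
\[
\frac\alpha M\,\E\sum_k\frac{\one\{U_k>r_k\}}{r_k(r_k+1)}.
\]
If $j\prec k$ and $U_j>r_j$, then $r_k\ge r_j+1$. So for each $r$, the arms with $r_k=r$ and $U_k>r$ have pairwise intersecting blocks. Pairwise intersecting intervals share a point, so there are at most $M$ such arms. The display is thus at most $\alpha\sum_{r\ge1}1/\{r(r+1)\}=\alpha$.

\paragraph{Part (b).}
Let $t=(1+\eta/2)\sigma s$. Given the data before $I_j$, the variable $U_j$ is a sum of independent terms bounded by $n_j^{-1/2}$. For a regular arm, Bernstein's inequality gives
\[
\P(U_j>\rho+t\mid\text{past})\le\exp\Big\{-\frac{t^2}{2\sigma^2+4t/(3\sqrt{n_j})}\Big\}=K^{-(1+\eta/2)^2+o(1)}.
\]
So with probability tending to one, all regular arms have $U_j\le\rho+t$.

On that event, consider the arms counted in $r_k$. If any is regular, let $j$ be the last such arm to open, so that $r_j<U_j\le\rho+t$. Every other regular arm counted in $r_k$ is either counted in $r_j$ or is open when $I_j$ begins. In all cases, with probability tending to one,
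\[
r_k\le\rho+t+M+o(\sqrt L)=(1+\eta/2)\sigma s+o(s).
\]
Since $\E P_k=2n_k$, we also have $\lambda_k=O_P(\sqrt{\log L})$. The conditional variances of $T_k$ and $U_k$ are at most one, and their conditional means differ by $\sqrt{n_k}\,\theta_k\ge(1+\eta)\sigma s$. Hence $T_k\ge(1+\eta)\sigma s-\rho-O_P(1)$ and $T_k-U_k\ge(1+\eta)\sigma s-O_P(1)$. Both inequalities in \eqref{eq:bar} hold with probability tending to one. \qed

\subsection*{Proof of Proposition \ref{prop:unadj}}

Whether arm $k$ borrows is determined before $I_k$. Under $H_k$, the monotonicity and symmetry used above give $\P(T_k>q\mid\text{past})\le\P(U_k>q\mid\text{past})$. So $H_k$ is falsely rejected with probability at most $\E a_k$.

Next, $\sum_{j\le k}a_j\le\alpha k$ for every $k$. If arm $k$ borrows, this holds because at most $M$ arms $j\le k$ fail to satisfy $j\prec k$. If it does not, this holds by induction, since $a_k<\alpha$. The first claim follows.

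Let $e_j=\E(a_j\mid\text{data before }I_j)$. The variables $a_j-e_j$ are bounded, and are uncorrelated for disjoint blocks. Each arm overlaps fewer than $M$ earlier arms, so $\sum_{j\le k}(a_j-e_j)$ has variance $O(k)$. By hypothesis $\sum_{j\le k}e_j\le\alpha'k+o_P(k)$. Thus $M+\sum_{j\prec k}a_j\le\alpha'k+o_P(k)$, which proves the second claim. \qed

\subsection*{Proof of Theorem \ref{thm:valid}}

\begin{lemma}\label{lem:cover}
With probability at least $1-\alpha/(3K)$, we have $\Lambda_k\in\mathcal C_k$ for all $k\le K$. In the setting of Theorem~\ref{thm:ump}, the same statement holds with $kG$ in place of $\Lambda_k$.
\end{lemma}

\begin{proof}
Fix $\Delta\in\mathcal I$. Write $N=N_k(\Delta)$ and $\mu=f_{\Lambda_k}(\Delta)$, which is the sum over $j\le k$ of the conditional probabilities that $U_j\in\Delta$. For each real $t$, the process $\exp\{tN-(e^t-1)\mu\}$ is a nonnegative supermartingale in $k$. Also, $e^t-1\le t+t^2$ for $|t|\le1$.

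Apply Ville's maximal inequality for all $\Delta\in\mathcal I$ and $t=\pm1/j$, $j=1,\dots,K$. Outside an event of probability at most $2K|\mathcal I|e^{-\ell}=\alpha/(3K)$, we get $|N-\mu|\le\mu/j+j\ell$ for all $k$, $\Delta$ and $j$. Taking $j=\max\{1,\lceil\sqrt{\mu/\ell}\,\rceil\}$ gives $|N-\mu|\le2\sqrt{\mu\ell}+\ell$. If $\mu\ge\ell$, division by $\sqrt\mu$ gives \eqref{eq:cs}. If $\mu<\ell$, then $N\le4\ell$, and \eqref{eq:cs} again holds.

For the last statement, the $U_j$ are independent with density $f_G$. Use their own filtration, for which $\mu=f_{kG}(\Delta)$.
\end{proof}

Rule (i) makes a false rejection with probability at most $\alpha/3$. On the event of Lemma~\ref{lem:cover}, a rejection by rule (ii) implies that $(T_k,U_k)\in B$ and $J_{\Lambda_k}(T_k,U_k)\le\varepsilon$. The measure $\Lambda_k$ is determined before stage $k$. When $\theta_k\le0$, the conditional density of $(T_k,U_k)$ is at most $\kappa_{b_k}$. The expected number of true hypotheses with these two properties is therefore at most
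\[
\E\int_B\sum_{k=1}^K\kappa_{b_k}(z)\,\one\Big\{\sum_{j\le k}\kappa_{b_j}(z)\le\varepsilon\Big\}\,dz\le36L^2\varepsilon=\frac\alpha3 .
\]
The inequality holds because, for each $z$, the integrand is a partial sum that does not exceed $\varepsilon$. The FWER is at most $\alpha/3+\alpha/(3K)+\alpha/3\le\alpha$. \qed

\subsection*{Two further lemmas}

The first lemma shows that mixtures in the same confidence set are close pointwise.

\begin{lemma}\label{lem:point}
For large $K$, if $\Lambda,\Lambda'\in\mathcal C_k$, then
\[
|f_\Lambda(y)-f_{\Lambda'}(y)|\le CL^3\big\{1+\sqrt{f_{\Lambda'}(y)}\big\}\qquad\text{for }|y|\le3L-2 .
\]
The proof uses only that both measures have mass at most $K$ and that
\begin{equation}\label{eq:close}
\big|\sqrt{f_\Lambda(\Delta)}-\sqrt{f_{\Lambda'}(\Delta)}\big|\le6\sqrt\ell\qquad\text{for all }\Delta\in\mathcal I .
\end{equation}
\end{lemma}

\begin{proof}
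Write $f=f_{\Lambda'}$ and $g=f_\Lambda$. By \eqref{eq:close}, $|g(\Delta)-f(\Delta)|\le CL\{1+\sqrt{f(\Delta)}\}$ for $\Delta\in\mathcal I$. Both densities are at most $K$ and the grid has mesh $1/K$. The bound therefore extends, with a larger $C$, to all subintervals of $[y-1/L,y+1/L]$.

Let $|u-y|\le1/L$. If $|y-b|\le L$, then $\phi(u-b)\le e\,\phi(y-b)$. Otherwise $\phi(u-b)\le\phi(L-1)\le1/K$. Hence $f(u)\le ef(y)+1$. It follows that $F(u)=\int_y^u(g-f)$ satisfies $|F(u)|\le CL\{1+\sqrt{f(y)}\}$ for $|u-y|\le1/L$.

Let $p$ be the Taylor polynomial of $F$ at $y$, of degree $d=\lceil L\rceil$. Cauchy's estimate on unit circles gives $\sup|\phi^{(d)}|\le d!$, so $|F^{(d+1)}|\le2K\,d!$. Thus $|F-p|\le2KL^{-d-1}\le2$ on $[y-1/L,y+1/L]$. Bernstein's inequality for polynomials states that $|p'(0)|\le d\max_{[-1,1]}|p|$ when $p$ has degree $d$. After rescaling, it gives
\[
|g(y)-f(y)|=|p'(y)|\le dL\max_{|u-y|\le1/L}|p(u)|\le CL^3\{1+\sqrt{f(y)}\}.\qedhere
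\]
\end{proof}

The second lemma gives all our bounds on competing procedures. Let $Z_k=(\bar T_k,\bar U_k)$.

\begin{lemma}\label{lem:plant}
Draw the pairs $(\nu_j,\theta_j)$ independently across stages, and let $\P_0$ be the resulting joint law. Let $g_k>0$ be the density of the measure $\P_0(Z_k\in\cdot\,,\ \theta_k\le0)$. Let $\P^{(k)}$ be the law obtained by replacing $Z_k$ with an independent draw from a density $h_k$. Suppose that sets $\Omega_k$ satisfy $\int_{\Omega_k}h_k^2/g_k\le\gamma K$, and put $\bar p=K^{-1}\sum_k\int_{\Omega_k}h_k$. Then every valid procedure satisfies
\[
\frac1K\sum_k\P^{(k)}(\text{reject }H_k)\le1-(1-\alpha)\bar p+\sqrt\gamma .
\]
\end{lemma}

\begin{proof}
Let $R=K^{-1}\sum_k\one\{\theta_k\le0,\ Z_k\in\Omega_k\}\,h_k(Z_k)/g_k(Z_k)$. Under $\P_0$ the summands are independent, so $R$ has mean $\bar p$ and variance at most $\gamma$. Let $\mathcal F$ be the event that some true hypothesis is rejected. Validity gives $\P_0(\mathcal F)\le\alpha$. A change of measure in stage $k$ gives
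\[
\frac1K\sum_k\P^{(k)}(\text{reject }H_k,\ Z_k\in\Omega_k)\le\E_0(R\,\one_{\mathcal F})\le\alpha\bar p+\sqrt\gamma .
\]
The events $Z_k\notin\Omega_k$ add at most $1-\bar p$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:boundary}}

\paragraph{Part (a).}
Work on the events of Lemma~\ref{lem:cover} and \ref{a:mild}. Consider a stage $k$ with $|b_k|\le\rho$ in which both normal errors are at most $L^{1/4}$ in absolute value. These conditions fail with probability $o(1)$ on average over $k$.

Put $\xi=(1+\eta/2)\sqrt{v_*}$. For large $K$, we have $T_k\ge\xi s$ and $U_k=o(s)$. If $T_k>3L$, rule (i) rejects. Otherwise $(T_k,U_k)\in B$. Since $J_\Lambda$ is nonincreasing in its first argument, it is enough to show that
\begin{equation}\label{eq:goal}
J_\Lambda(\xi s,U_k)\le K^{-c}\qquad\text{for all }\Lambda\in\mathcal C_k .
\end{equation}

\emph{Step 1: how many biased stages the confidence set allows.}
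Let $\Lambda^0$ be the restriction of $\Lambda_k$ to $[-\rho,\rho]$. Then $0\le f_{\Lambda_k}-f_{\Lambda^0}\le K_0$. By Lemma~\ref{lem:point}, every $\Lambda\in\mathcal C_k$ satisfies
\begin{equation}\label{eq:near}
|f_\Lambda(y)-f_{\Lambda^0}(y)|\le K^{o(1)}\big\{1+\sqrt{f_{\Lambda^0}(y)}\big\}\qquad\text{for }|y|\le s .
\end{equation}
Fix $0<u_0<\min\{1/2,\ \xi-\sqrt v\}$. For $u\in[u_0,2]$, put $w=\min\{2u,1\}$. Let $d$ be the smallest positive even integer with $K(e^{\rho/s}-1)^d\le1$. Since $\rho/s\to0$, we have $d=o(L)$.

The binomial theorem gives, for any finite measure $\Lambda$,
\begin{equation}\label{eq:diff}
\int\phi(ws-b)(1-e^{-b/s})^d\,d\Lambda(b)=\sum_{l=0}^d(-1)^l\binom dl e^{-lw+l^2/(2s^2)}f_\Lambda(ws-l/s).
\end{equation}
The absolute values of the coefficients on the right sum to at most $K^{o(1)}$. The points $ws-l/s$ equal $\{w-o(1)\}s$, and there $f_{\Lambda^0}\le K^{1-w^2+o(1)}$. For $\Lambda^0$, the left side is at most one by the choice of $d$. Subtracting \eqref{eq:diff} for $\Lambda^0$ from \eqref{eq:diff} for $\Lambda$ and using \eqref{eq:near}, we find that the left side for $\Lambda\in\mathcal C_k$ is at most $K^{(1-w^2)/2+o(1)}$.

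The integrand in \eqref{eq:diff} is nonnegative because $d$ is even. On $[us-1,us+1]$ it is at least $K^{-(w-u)^2-o(1)}$. Therefore, uniformly in $u\in[u_0,2]$,
\begin{equation}\label{eq:count}
\Lambda([us-1,us+1])\le K^{u^2+\zeta(u)+o(1)},\qquad
\zeta(u)=\begin{cases}1/2-2u^2,&u\le1/2,\\ 1-2u,&u>1/2.\end{cases}
\end{equation}
By reflection, the same bound holds for $[-us-1,-us+1]$.

\emph{Step 2: their contribution to the intensity.}
On either interval, $\kappa_b(\xi s,U_k)\le K^{-u^2-(\xi-u)_+^2/v+o(1)}$. By \eqref{eq:count}, the interval contributes at most $K^{\zeta(u)-(\xi-u)_+^2/v+o(1)}$ to $J_\Lambda(\xi s,U_k)$.

The function $\zeta(u)-(\xi-u)_+^2/v$ is negative on $[u_0,2]$. For $u>1/2$ this is immediate. For $u\le1/2$, the Cauchy--Schwarz inequality gives
\[
u+\sqrt{v(1/2-2u^2)}\le\sqrt{1/2+v}\,\sqrt{1/2}=\sqrt{v/2+1/4}<\xi .
\]
By continuity the function is bounded away from zero. The region $u_0s\le|b|\le2s$ is covered by $O(s)$ of these intervals, so it contributes at most $K^{-c}$.

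For the remaining regions, use that $\Lambda$ has mass at most $K$. The region $|b|<u_0s$ contributes at most $CK^{1-(\xi-u_0)^2/v}$, and $(\xi-u_0)^2>v$. The region $|b|>2s$ contributes at most $K^{-3+o(1)}$. This proves \eqref{eq:goal}.

\paragraph{Parts (b) and (c).}
Now write $\theta=\xi s$. Let $h_k$ be the density of $Z_k$ with parameters $(\nu_k,\theta)$. Let $\Omega_k$ be the square in which both coordinates are within $L^{1/4}$ of their means under $h_k$, so that $\bar p\to1$.

Suppose that $\P_0$ gives stage $k$ the parameters $(\nu_k+us,0)$ with probability at least $p$, where $u$ is bounded. Then
\begin{equation}\label{eq:ratio}
\int_{\Omega_k}\frac{h_k^2}{g_k}\le\sup_{\Omega_k}\frac{h_k}{g_k}\le p^{-1}K^{u^2+(\xi-u)^2/v+o(1)} .
\end{equation}
If the right side is $o(K)$, Lemma~\ref{lem:plant} bounds the average rejection probability under the laws $\P^{(k)}$ by $\alpha+o(1)$. We make three choices of $\P_0$.

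\emph{Part (b) when $v_*=v$.} Give each stage $j$ the parameters $(\nu_j,0)$, so $p=1$ and $u=0$. The exponent in \eqref{eq:ratio} is $\xi^2/v\le(1-\eta)^2$. Under $\P^{(k)}$ the drift is $\nu$ and $\theta_k=\theta$, so the bound applies to $\Pow$.

\emph{Part (b) when $v_*=(1+2v)/4$.} Take $u=\xi/(1+2v)$ and $p=K^{-1/2-u^2-\eta/4}$. Give stage $j$ the parameters $(\nu_j+us,0)$ with probability $p$, and $(\nu_j,us)$ otherwise. Up to $o(1)$, the exponent of $K$ in \eqref{eq:ratio} is
\[
\frac12+\frac\eta4+2u^2+\frac{(\xi-u)^2}v=\frac12+\frac\eta4+\frac{\xi^2}{2v_*}\le1-\frac\eta4 .
\]
The treated mean has the same law under both parameter values. The law of the control mean has chi-squared divergence $p^2(e^{u^2s^2}-1)\le K^{-1-\eta/2}$ from $N(\nu_j,1)$. Hence $\P^{(k)}$ is within $o(1)$, in total variation, of the law with drift $\nu$, effect $\theta_k=\theta$ and all other effects equal to $us$. The bound again applies to $\Pow$.

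\emph{Part (c).} Take $p=1$ and $u=\xi/(1+v)$, and give each stage $j$ the parameters $(\nu_j+us,0)$. The exponent is $\xi^2/(1+v)\le(1-\eta)^2$. The differences $\bar T_j-\bar U_j$ for $j\ne k$ have the same law as under drift $\nu$ with zero effects. For a concurrent-only procedure, the bound therefore applies to $\Pow$. \qed

\subsection*{Proof of Corollary \ref{cor:design}}

Split the arms into $M$ sequences, each with one arm per stage. Running $\psi^*$ on each sequence at level $\alpha/M$ is valid, and attains the boundary in Theorem~\ref{thm:boundary}(a). For the converse, fix one sequence, and choose the effects of all other arms so that their means are zero. Their data are then independent noise. Any valid procedure thus induces a valid randomized procedure for the fixed sequence, and Theorem~\ref{thm:boundary}(b) applies.

To first order, the design must therefore satisfy $n_1\ge n^*$ and $1/(2n_1)+1/(4n_0)\le1/n^*$. With $n_1=an^*$ and $a\ge1$, the smallest stage size is $n^*\{Ma+a/(4a-2)\}$. The derivative of the expression in braces is $M-2/(4a-2)^2>0$, so the minimum is at $a=1$. For the Bonferroni analysis, the constraint is $1/n_1+1/n_0\le1/n^*$, and the Cauchy--Schwarz inequality gives the minimum $(\sqrt M+1)^2n^*$. \qed

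\subsection*{Proof of Theorem \ref{thm:ump}}

All bounds below are uniform in $G$, $\theta$ and $\psi$. Let $h$ be the density of $Z_k$ when $\nu_k\sim G$ and $\theta_k=\theta$. We write $h(\Omega)=\int_\Omega h$ and $d_H^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

\paragraph{Step 1: small and large effects.}
Suppose that $\theta^2\le vL/2$. Apply Lemma~\ref{lem:plant} with $\nu_j\sim G$, $\theta_j=0$, $h_k=h$ and $\Omega_k=\mathbb R^2$. By joint convexity of $(a,a')\mapsto a^2/a'$, we have $\int h^2/g_k\le e^{\theta^2/v}\le\sqrt K$. Hence $\Pi(\psi)\le\alpha+K^{-1/4}$. If instead $\theta\ge L$, rule (i) gives $\Pi(\psi^*)\to1$. In both cases \eqref{eq:ump} holds.

Assume from now on that $\sqrt{vL/2}\le\theta\le L$. Then $B_0=\{(x,y)\in B:x-y\ge\theta/2\}$ satisfies $h(B_0)\to1$.

\paragraph{Step 2: a nonrandom set containing the failures of $\psi^*$.}
Let $\mathcal D_k$ be the set of measures $\Lambda$ of mass $k$ that satisfy \eqref{eq:close} with $\Lambda'=kG$. Define
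\[
\Omega=\{z\in B_0:\ J_\Lambda(z)>\varepsilon\text{ for some }k\le K\text{ and some }\Lambda\in\mathcal D_k\}.
\]
This set is relatively open in $B_0$. By Lemma~\ref{lem:cover}, with probability tending to one, $\mathcal C_k\subset\mathcal D_k$ for all $k$. On that event, if $Z_k\in B_0$ and $H_k$ is not rejected, then $Z_k\in\Omega$. Therefore
\begin{equation}\label{eq:omega}
h(\Omega)\ge1-\Pi(\psi^*)-o(1).
\end{equation}
If $\Omega$ is empty, \eqref{eq:ump} follows. We assume that it is not.

\paragraph{Step 3: each compatible drift is close to $G$.}
For $\Lambda\in\mathcal D_k$, let $G_\Lambda=\{\Lambda+(K-k)G\}/K$, which is a probability measure. Adding the same nonnegative function to two densities cannot increase $d_H$, so
\[
K\,d_H^2(f_{G_\Lambda},f_G)\le\int\big(\sqrt{f_\Lambda}-\sqrt{f_{kG}}\big)^2 .
\]
Choose a grid point $a\in[2L,2L+1]$. For $|y|\le a$, the integrand is at most both $|f_\Lambda-f_{kG}|$ and $(f_\Lambda-f_{kG})^2/f_{kG}$. Use the first bound when $f_{kG}\le1$ and the second otherwise. Lemma~\ref{lem:point} then bounds the integrand by $CL^6$.

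Outside $[-a,a]$, the function $f_{kG}$ has mass at most $2K\{1-\Phi(L)\}\le1$. By \eqref{eq:close}, $f_\Lambda$ has mass at most $CL$ there. Hence
\begin{equation}\label{eq:hell}
K\,d_H^2(f_{G_\Lambda},f_G)\le CL^7 .
\end{equation}

\paragraph{Step 4: a single least favourable drift.}
Partition $B$ into at most $CL^4$ squares of side at most $1/L$. For each square $Q$ that meets $\Omega$, choose $z_Q\in Q\cap\Omega$ and $\Lambda_Q\in\bigcup_k\mathcal D_k$ with $J_{\Lambda_Q}(z_Q)>\varepsilon$.

Biases with $|b|>4L$ contribute at most $CK\phi(L)<\varepsilon/2$ to $J_{\Lambda_Q}(z_Q)$. For $|b|\le4L$, the function $\log\kappa_b$ is $CL$-Lipschitz on $B$. Consequently,
\[
\int_{|b|\le4L}\kappa_b(z)\,d\Lambda_Q(b)\ge c\varepsilon\qquad\text{for all }z\in Q .
\]
Let $\bar G$ be the average of the $G_{\Lambda_Q}$, and put $G^*=(1-L^{-8})G+L^{-8}\bar G$. By \eqref{eq:hell} and the convexity of $d_H^2$,
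\begin{equation}\label{eq:indist}
K\,d_H^2(f_{G^*},f_G)\le C/L .
\end{equation}
Also, $KG^*\ge cL^{-12}\Lambda_Q$ as measures for each $Q$, and $\varepsilon\ge cL^{-2}$. Thus
\begin{equation}\label{eq:lower}
K\int_{|b|\le4L}\kappa_b(z)\,dG^*(b)\ge cL^{-14}\qquad\text{for all }z\in\Omega .
\end{equation}

\paragraph{Step 5: a vanishing shift absorbs the logarithmic factors.}
For $(x,y)\in\Omega$, any $b$ and $\tau\ge0$,
\[
\frac{d}{d\tau}\log\kappa_b(x-\tau v,\,y+\tau)=(x-\tau v-b)_+-(y+\tau-b)\ge x-y-\tau(1+v).
\]
Put $t=L^{-1/4}$ and $\Omega'=\Omega+(-tv,t)$. On $\Omega$ we have $x-y\ge c\sqrt L$. Integrating over $\tau\in[0,t]$ and using \eqref{eq:lower} gives
\begin{equation}\label{eq:big}
K\int_{|b|\le4L}\kappa_b(z)\,dG^*(b)\ge cL^{-14}\exp(cL^{1/4})\qquad\text{for all }z\in\Omega' .
\end{equation}
The density $h$ is a mixture of normal densities with a fixed covariance. Translating it by $(-tv,t)$ changes it by $O(t)$ in total variation, so
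\begin{equation}\label{eq:shift}
h(\Omega')\ge h(\Omega)-O(t).
\end{equation}

\paragraph{Step 6: comparison with any valid procedure.}
Define $\P_0$ as follows. Draw $\nu_j\sim G^*$. Independently, draw $\mu_j$ uniformly from $[-5L,5L]$, and set $\theta_j=\mu_j-\nu_j$. The density $g=g_k$ in Lemma~\ref{lem:plant} is
\[
g(x,y)=\frac1{10L}\iint\one\{|\mu|\le5L,\ \mu\le b\}\,\phi_v(x-\mu)\,\phi(y-b)\,d\mu\,dG^*(b).
\]
Let $(x,y)\in\Omega'$ and $|b|\le4L$, and keep only $\mu\in[\min(x,b)-1/L,\ \min(x,b)]$. For such $\mu$, the number $x-\mu$ is within $1/L$ of $(x-b)_+\le8L$. Hence $\phi_v(x-\mu)\ge c\,\phi_v((x-b)_+)$, and
\[
g(z)\ge cL^{-2}\int_{|b|\le4L}\kappa_b(z)\,dG^*(b)\qquad\text{for }z\in\Omega' .
\]
By \eqref{eq:big}, $K\inf_{\Omega'}g\to\infty$. Since $h$ is bounded, $\int_{\Omega'}h^2/g=o(K)$. Lemma~\ref{lem:plant}, with $h_k=h$ and $\Omega_k=\Omega'$, now gives
\[
\frac1K\sum_k\P^{(k)}(\psi\text{ rejects }H_k)\le1-(1-\alpha)h(\Omega')+o(1).
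\]

Under $\P^{(k)}$, each treated mean $\bar T_j$ with $j\ne k$ is independent of $\bar U_j$, and its law does not involve $G^*$. By \eqref{eq:indist}, replacing $G^*$ with $G$ in these stages changes $\P^{(k)}$ by at most $\sqrt{C/L}$ in total variation. After this replacement, all the $\nu_j$ are independent draws from $G$, arm $k$ has effect $\theta$, and the other arms have effects $\mu_j-\nu_j$. The average rejection probability is then at least $\Pi(\psi)$, by the definition of guaranteed power. Combining this with \eqref{eq:omega} and \eqref{eq:shift},
\[
\Pi(\psi)\le1-(1-\alpha)\{1-\Pi(\psi^*)\}+o(1),
\]
which is \eqref{eq:ump}. \qed

\subsection*{Proof of Proposition \ref{prop:twenty}}

Let $S_k=(\bar T_k+\bar U_k)/2$. For any $\theta_k$, the $p$-value $p_k$ is independent of $S_k$ and of the other control means, and hence of $w_k$. If $\theta_k=0$, then $p_k$ is uniform, and $\bar U_k$ given $S_k$ has the law $N(S_k,1/2)$. So $w_k$ is the conditional probability that $\bar U_k$ is the largest control mean, and
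\[
\P(p_k\le\alpha w_k)=\alpha\,\P\big(\bar U_k>\max_{j\ne k}\bar U_j\big).
\]
The rejection event is increasing in $\bar T_k$, so the right side is an upper bound when $\theta_k<0$. These bounds sum to $\alpha$ over $k$, which proves validity.

In the example, $\theta_k/\sqrt2=z_{0.00125}+z_{0.2}\approx3.865$. Given $w_k\ge\gamma$, the type II error is at most $\Phi(z_{\alpha\gamma}-\theta_k/\sqrt2)$. Since $S_k-\bar U_j\sim N(\theta_k/2,\,3/2)$, a union bound gives
\[
\P(w_k<\gamma)\le19\,\Phi\Big(\frac{\Phi^{-1}(\gamma)/\sqrt2-\theta_k/2}{\sqrt{3/2}}\Big).
\]
Rounded upward, these bounds are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
$\gamma$ & 0.5 & 0.2 & 0.05\\
\hline
Type II error given $w_k\ge\gamma$ & 0.053 & 0.099 & 0.200\\
$\P(w_k<\gamma)$ & 0.245 & 0.063 & 0.014\\
\hline
\end{tabular}
\end{center}
The type II error is therefore at most
\[
0.053+0.046\times0.245+0.101\times0.063+0.8\times0.014<0.082 .\qed
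\]

\end{document}
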